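\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\G}{\mathsf{G}}

\begin{document}

\begin{center}
{\Large\bf Traces on diagram algebras with crossings: The hyperoctahedral conjecture and the remaining easy quantum groups}
\end{center}
\begin{center}
Claude\\
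Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We study the extremal traces on the generic infinite diagram algebra of an arbitrary category of partitions. We prove Wahl's conjecture that, for the hyperoctahedral group, all traces come from the infinite symmetric group, and we determine all categories whose traces vanish on noninvertible diagrams. We classify the extremal traces for all half-liberated categories and for the series $\langle\pi_k\rangle$ of Raum and Weber. This completes the classification outside the group-theoretical family. Inside that family we describe the traces by a groupoid of set partitions, and we show that every unital AF algebra is a quotient of one of these diagram algebras.
\end{abstract}

\section{Introduction}

Thoma's description of the characters of $S_\infty$ \cite{Th64} is the model for many classifications of traces on limits of finite-dimensional algebras. Many such limits come from the easy quantum groups of Banica and Speicher \cite{BS09}. A category of partitions $\cC$ and a generic loop parameter $\delta$ give a tower of semisimple diagram algebras. We write $A_\cC$ for its limit and $\partial A_\cC$ for the set of extremal traces, which is the minimal boundary of the branching graph of the tower.

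The list of categories of partitions was completed by Raum and Weber \cite{RW16}. The boundary was known in the following cases.
\begin{itemize}
\item The seven noncrossing categories are treated by Wassermann \cite{Was81} and Wahl \cite{Wa20}.
\item For the Brauer and partition algebras, Vershik and Nikitin \cite{VN06} showed that the boundary is the Thoma simplex $T$. For the walled Brauer algebras they obtained $T\times T$.
\item Wahl \cite{Wa22} obtained $T$ for the rook-Brauer algebras and identified the algebras of the half-liberated category $\cO^*$ with walled Brauer algebras.
\end{itemize}
For the category $\cH$ of the hyperoctahedral group, Wahl computed the boundary of the principal graph, the coupled Young graph. He conjectured that the full branching graph has no further boundary, and reduced this to a conjectural family of inequalities \cite[Section 5.2]{Wa22}. He also left open the half-liberated categories other than $\cO^*$. These are $\cB^{\#*}$, $\cH^*$ and $\cH^{(s)}$ for $3\le s<\infty$.

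Our first theorem proves the conjecture and gives the exact range of this phenomenon.

\begin{letterthm}\label{A}
All traces on $A_\cC$ vanish on all noninvertible diagrams if and only if $\cC$ contains the simple crossing, or $\cC=\cO^*$, or $\cC=\cH^{(s)}$ with $3\le s<\infty$. In particular, every trace on $A_\cH$ is lifted from $\C[S_\infty]$, and $\partial A_\cH\cong T$.
\end{letterthm}

The two remaining half-liberated categories have larger boundaries. Let $\widehat T$ be the compact space of triples $(\alpha;\beta;\kappa)$ of nonincreasing nonnegative sequences with $\sum_i(\alpha_i+\beta_i+\kappa_i)\le1$.

\begin{letterthm}\label{B}
There are homeomorphisms
\[
\partial A_{\cH^{(s)}}\cong T\times T\quad(3\le s<\infty),\qquad
\partial A_{\cH^*}\cong\widehat T\times\widehat T,\qquad
\partial A_{\cB^{\#*}}\cong T*T,
\]
where $T*T$ is the topological join. All extremal traces are given by explicit product formulas.
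\end{letterthm}

All other categories with crossings are \emph{hyperoctahedral} in the sense of \cite{RW16}. They form the series $\langle\pi_l: l\le k\rangle$, $2\le k\le\infty$, and an uncountable family of \emph{group-theoretical} categories, whose smallest member is $\cH^{[\infty]}$.

\begin{letterthm}\label{Cthm}
For every hyperoctahedral category containing a partition with a crossing, the traces on $A_\cC$ correspond bijectively to invariant probability measures on an explicit groupoid of set partitions of $\N$, equipped with invariant fields of characters of the isotropy groups (Theorem \ref{groupoid}). For $\langle\pi_l:l\le k\rangle$, $2\le k\le\infty$, the extremal traces are classified by decorated rooted trees (Theorem \ref{trees}). For $\cH^{[\infty]}$ they are classified by a set partition and a point of the cone over $T$ (Theorem \ref{free}).
\end{letterthm}

Together with the results quoted above, this lists the extremal traces for every category that is not group-theoretical. For a general group-theoretical category we have the groupoid description, but no list. The last theorem shows that such a list would have to include a classification of the traces on all AF algebras.

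\begin{letterthm}\label{D}
Every separable unital AF algebra is a quotient of the $C^*$-completion of $A_\cC$ for some group-theoretical category $\cC$. In particular, there is a category whose trace simplex contains every metrizable Choquet simplex as a closed face.
\end{letterthm}

The arguments of \cite{VN06,Wa22} estimate ratios of dimensions on a known branching graph. We keep their idea of exploiting superexponential growth, but combine it with exchangeability, so that the branching graph is not needed. In Section \ref{secJones} this shows that all traces vanish on the Jones projections as soon as $\cC$ has any crossing. For hyperoctahedral $\cC$ the quotient by these projections comes from an inverse semigroup, and theorems of Steinberg \cite{St06} and Neshveyev \cite{Ne13} apply. The finite groups that appear are among those attached to projective partitions by Freslon and Weber \cite{FW16} and by Flake and Maassen \cite{FM20}. Sections \ref{sechalf}--\ref{secgroup} treat the individual families. In Appendix \ref{app} we also prove Wahl's inequalities.

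\section{Preliminaries on traces and boundaries}

\subsection{Traces on algebras and groupoids}

A \emph{trace} on a limit of finite-dimensional semisimple algebras is a unital tracial functional that is nonnegative on idempotents. Traces are the same as tracial states on the AF completion, or central measures on the branching graph. A trace that vanishes on an idempotent vanishes on the ideal it generates. The traces of a quotient form a closed face.

Let $\G$ be a standard Borel groupoid with unit space $X$, countably many arrows at each point, and isotropy groups $\G_x$. A \emph{trace on $\G$} is a pair $(\mu,\chi)$, taken up to null sets. Here $\mu$ is an invariant probability measure on $X$, and $(\chi_x)$ is a measurable field of normalized positive definite functions on the groups $\G_x$, invariant under conjugation by arrows. The pair defines a tracial state
\begin{equation}\label{pair}
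\tau(1_B)=\int_X\sum_{g\in B\cap\G_x}\chi_x(g)\,d\mu(x)
\end{equation}
on the convolution algebra spanned by the Borel bisections $B$. Every tracial state that is countably additive on subsets of $X$ has this form: $\chi$ is given by the Radon--Nikodym derivatives of the measures $E\mapsto\tau(1_E1_B)$.

A trace is extremal if and only if its GNS representation generates a factor, and every trace is a unique mixture of extremal ones. We write $\partial\G$ for the set of extremal traces. The traces carried by an invariant Borel set form a face, and the measure of an extremal trace is ergodic. If $\G$ is second countable and \'etale, then \eqref{pair} is a bijection onto the tracial states of $C^*(\G)$ \cite[Theorem 1.3]{Ne13}.

In the \emph{restricted product} $\prod'_i\G_i$ of countably many groupoids, the unit space is the full product and an arrow has only finitely many nonunit coordinates.

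\begin{lemma}\label{product}
\begin{enumerate}
\item[(1)] Taking products of traces is a bijection $\prod_i\partial\G_i\to\partial\prod'_i\G_i$.
\item[(2)] If a compact metrizable group $W$ acts on $\G$ by a Borel action, the extreme points of the set of $W$-invariant traces correspond to the orbits $\partial\G/W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The von Neumann algebra of a trace on $\prod'_i\G_i$ is generated by commuting subalgebras coming from the $\G_i$. If it is a factor, so is each subalgebra. The trace is then multiplicative across them, because a finite factor has a unique trace. Conversely, a tensor product of finite factors is a factor. For (2), invariant traces correspond to invariant probability measures on $\partial\G$, and an ergodic measure for a compact group is the invariant measure on one orbit.
\end{proof}

\subsection{Some classical boundaries}\label{classical}

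Besides de Finetti's theorem we use the following results.

\emph{Thoma} \cite{Th64}. The extremal characters of $S_\infty$ are indexed by $T=\{(\alpha;\beta;0)\}\subset\widehat T$. They are multiplicative over cycles, and a cycle on $m\ge2$ points contributes
\[s_m(\alpha;\beta)=\sum_i\alpha_i^m+(-1)^{m-1}\sum_i\beta_i^m.\]

\emph{Wreath products} \cite{Bo05,HH05}. For a finite group $\Gamma$, the extremal characters of $\Gamma\wr S_\infty$ are indexed by a probability vector $(t_\rho)_{\rho\in\operatorname{Irr}\Gamma}$ and a point of $T$ for each $\rho$ with $t_\rho>0$.

\emph{Kingman} \cite{Ki78}. The ergodic exchangeable random partitions of $\N$ are indexed by nonincreasing nonnegative sequences $\kappa$ with $\sum\kappa_i\le1$. Each integer independently joins the $i$-th block with probability $\kappa_i$, and is a singleton with the remaining probability.

\emph{Wassermann} \cite{Was81}, see \cite{Wa20}. A ballot path is a nonnegative path from $0$ with steps $\pm1$. The ergodic central measures on ballot paths form a family $\nu_\lambda$, $\lambda\in[1/2,1]$. Under each of them the path tends to infinity. It has no down-step if $\lambda=1$ and infinitely many otherwise.

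\section{Preliminaries on diagram algebras}

\subsection{Categories of partitions and their diagram algebras}

A category of partitions $\cC$ consists of sets $\cC(m,n)$ of partitions of $m$ upper and $n$ lower points. It contains the identity and is closed under tensor product, composition, reflection $p\mapsto p^*$ and rotation. We write $pq$ for $p$ placed above $q$, multiplied by $\delta$ for each erased component. The algebra $A(n)$ has basis $\cC(n,n)$. It embeds in $A(n+1)$ by adding a string on the right, and $A_\cC=\bigcup_nA(n)$.

Throughout, $\delta$ is \emph{generic}, meaning that all $A(n)$ are semisimple. This excludes only algebraic numbers \cite{FM20}. It forces $\delta\neq0$, since otherwise the diagrams in $A(2)$ without through blocks would span a nilpotent ideal. The symbol $\doteq$ denotes equality up to a power of $\delta$.

We describe partitions by words. Let $L(u)$ be the set of letters of a word $u$, and $\ker u$ the partition of its positions by letters. Let $[u,v]$ be the partition with upper row labelled $u$, lower row labelled $v$, and one block for each letter. Then
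\begin{equation}\label{compose}
[u,w][w,v]\doteq[u,v]\qquad\text{whenever }L(u)\cap L(v)\subset L(w).
\end{equation}
Every partition satisfies $pp^*p\doteq p$.

\subsection{Categories with crossings}

A category is \emph{hyperoctahedral} if it contains $[aa,aa]$ but not $[a,b]$. Its partitions have no singletons: if a singleton is rotated to be the only upper point of $p$, then $pp^*\doteq[a,b]$. A category is \emph{group-theoretical} if it contains $[aab,baa]$. The smallest such category, $\cH^{[\infty]}$, consists of all $[u,v]$ with $u=v$ in the free product of copies of $\Z_2$ indexed by the letters \cite{RW15}.

Let $d_a(u)$ be the number of odd positions of the letter $a$ in $u$ minus the number of even ones. For $2\le s\le\infty$, the category $\cH^{(s)}$ consists of all $[u,v]$ with $|u|+|v|$ even and $d_a(u)\equiv d_a(v)\bmod s$ for every $a$ \cite[Theorem 3.3]{BCS10}. We have $\cH^{(2)}=\cH$ and $\cH^{(\infty)}=\cH^*$. The set $\cB^{\#*}(n,n)$ consists of all partitions into singletons, through strings joining positions of equal parity, and pairs within one row joining positions of opposite parity \cite{We13}. Finally, $\pi_l$ is the one-row partition given by the word $(a_1\cdots a_la_l\cdots a_1)^2$.

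\begin{theorem}[\cite{BS09,BCS10,We13,RW16}]\label{list}
The hyperoctahedral categories that are not group-theoretical are $\langle\pi_l:l\le k\rangle$, $1\le k\le\infty$. A category containing a partition with a crossing is one of the following:
\begin{enumerate}
\item[(i)] one of $\cS,\cS',\cO,\cB,\cB',\cH$, which contain the simple crossing $[ab,ba]$;
\item[(ii)] one of $\cO^*,\cB^{\#*},\cH^{(s)}$ $(3\le s\le\infty)$, which contain $[abc,cba]$;
\item[(iii)] a group-theoretical hyperoctahedral category not containing $[abc,cba]$;
\item[(iv)] $\langle\pi_l:l\le k\rangle$ with $2\le k\le\infty$.
\end{enumerate}
\end{theorem}

In cases (i) and (ii) the odd strings can be permuted arbitrarily. In cases (iii) and (iv) the category contains $[aabb,bbaa]$, so that doubled letters can be permuted arbitrarily. In all four cases,
\begin{equation}\label{growth}
|\cC(0,4m)|=|\cC(2m,2m)|\ge m!.
\end{equation}

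\section{The Jones ideal and the groupoid of taut partitions}\label{secJones}

\subsection{Traces vanish on the Jones ideal}

Let $e_i$ be the Jones idempotent $\delta^{-1}[aa,bb]$ placed on the strings $i,i+1$. Let $J(n)\subset A(n)$ be the span of the products $pq$ with $p\in\cC(n,n-2)$ and $q\in\cC(n-2,n)$, and put $J=\bigcup_nJ(n)$. We can write $e_1=xy$ with $yx=1\in A(n-2)$. Then $pq=(py)e_1(xq)$, so $J(n)$ is the ideal generated by $e_1$.

\begin{proposition}\label{Jones}
For every category $\cC$, every trace $\tau$ on $A_\cC$ and every $m\geq 1$,
\[\tau(e_1)^m\,|\cC(0,2m)|\le1.\]
If $\cC$ contains a partition with a crossing, every trace vanishes on $J$.
\end{proposition}

\begin{proof}
The idempotents $f_j=e_{2j-1}$ commute, so $\tau$ turns them into a sequence of $\{0,1\}$-valued random variables. For $S\subset\{1,\dots,n\}$ of size $m$ we have $\prod_{j\in S}f_j=x_Sy_S$ with $y_Sx_S=1\in A(2n-2m)$. For two such sets,
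\[\tau(x_Sy_S)=\tau\bigl((x_Sy_{S'})(x_{S'}y_S)\bigr)=\tau\bigl((x_{S'}y_S)(x_Sy_{S'})\bigr)=\tau(x_{S'}y_{S'}).\]
Hence the sequence is exchangeable. By de Finetti's theorem and Jensen's inequality, $f=f_1\cdots f_m$ satisfies $\tau(f)\ge\tau(e_1)^m$.

Put $d=|\cC(0,2m)|$. The ideal of $A(2m)$ generated by $f$ has as a basis the $d^2$ diagrams $p^*q$ with $p,q\in\cC(0,2m)$. Moreover $fA(2m)f=\C f$. So this ideal is the algebra of $d\times d$ matrices and $f$ is a minimal idempotent in it. Therefore $d\,\tau(f)\le1$. The last claim follows from \eqref{growth}.
\end{proof}

In the language of \cite{VN06,Wa22}, pascalization never enlarges the boundary when $\cC$ has a crossing.

\subsection{Taut partitions}

In this subsection $\cC$ is hyperoctahedral. Call a word $u$ of length $n$, or the partition $\ker u$, \emph{taut} if $[u,u]$ lies in $\cC$ but not in $J(n)$.

\begin{lemma}\label{taut}
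\begin{enumerate}
\item[(1)] A diagram in $\cC(n,n)$ with a block that misses one of the rows lies in $J(n)$.
\item[(2)] Suppose $[u,u]\in\cC$. Then $u$ is taut if and only if there is no shorter word $w$ with $[u,w]\in\cC$ and $L(w)\supset L(u)$.
\item[(3)] Prefixes of taut words are taut.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By symmetry let $p=[u,v]$ and $a\in L(v)\setminus L(u)$. There are no singletons, so $a$ occurs at least twice. Cap an occurrence of $a$ with a neighbouring letter $b$. This gives $q=[u,w]\in\cC(n,n-2)$, where $w$ arises from $v$ by replacing $a$ with $b$ and deleting the two positions. If $b\ne a$, another occurrence of $a$ survives as $b$. So $p$ and $q$ have the same upper row and the same through letters. Thus $qq^*\doteq pp^*$ and $p\doteq qq^*p\in J(n)$.

(2) If such a $w$ exists, then $|u|-|w|$ is even, since otherwise capping would produce a singleton. Padding $w$ with pairs, we may assume $|w|=n-2$. Then $[u,u]\doteq[u,w][w,u]\in J(n)$. Conversely, let $[u,u]\doteq pq$ with $p\in\cC(n,n-2)$. The product $p'=[u,u]p$ satisfies $p'q\doteq[u,u]$. So its upper row is partitioned exactly by $\ker u$, and all its upper blocks reach the lower row. Hence $p'\doteq[u,w]$ with $L(w)\supset L(u)$.

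(3) Let $u'$ be a prefix of $u$. Closing the last strings of $[u,u]$ shows $[u',u']\in\cC$. Moreover $[u,u]=[u,u]([u',u']\otimes1)$, so $[u',u']$ is not in the Jones ideal.
\end{proof}

Let $\G(n)$ be the set of $[u,v]\in\cC(n,n)$ with $L(u)=L(v)$ and $u$ taut. By \eqref{compose}, $v$ is then taut too. So $\G(n)$ is a finite groupoid, in which $[u,v]$ is an arrow from $\ker u$ to $\ker v$.

Let $X$ be the compact space of partitions of $\N$ all of whose initial segments are taut. Let $\G$ be the groupoid over $X$ of infinite diagrams $[uz,vz]$, where $[u,v]\in\G(n)$ for some $n$ and $z$ is an infinite word with $\ker(uz)\in X$. The cylinders obtained by fixing $[u,v]$ are compact open bisections and form a basis of the topology. The isotropy group $\G_x$ is a group of permutations of the blocks of $x$. Each element moves finitely many blocks, all of them finite.

\begin{theorem}\label{groupoid}
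The quotient $A_\cC/J$ is isomorphic to the convolution algebra of compactly supported locally constant functions on $\G$. A diagram $p$ with only through blocks is sent to the indicator of the set $B_p$ of arrows that are coarser than or equal to $p$, extended by identity strings.

If $\cC$ contains a partition with a crossing, the traces on $A_\cC$ therefore correspond affinely and bijectively to the traces $(\mu,\chi)$ on $\G$. The value $\tau(p)$ is given by \eqref{pair} with $B=B_p$ if $p$ has only through blocks, and is zero otherwise.
\end{theorem}

\begin{proof}
The diagrams in $\cC(n,n)$ with only through blocks multiply without loops. They form an inverse submonoid $I(n)$ of the dual symmetric inverse monoid \cite{FL98}. Its natural order is given by $q\le p$ if $q$ is a coarsening of $p$. By \cite{St06}, the map $p\mapsto\sum_{q\le p}\langle q\rangle$ is an isomorphism from the algebra of a finite inverse semigroup to the algebra of its underlying groupoid, with basis $\langle q\rangle$. The ideal $I(n)\cap J(n)$ is downward closed, and its complement is $\G(n)$. With Lemma \ref{taut}(1) we obtain
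\[A(n)/J(n)\cong\C[\G(n)],\qquad p\mapsto\sum_{q\in\G(n),\ q\le p}\langle q\rangle\quad(p\in I(n)).\]

It remains to compute the connecting maps. A taut partition $\sigma$ of $n+1$ points is coarser than $\pi\sqcup\{\{n+1\}\}$ if and only if its restriction to $n$ points is coarser than $\pi$. By M\"obius inversion, the unit $\langle\pi\rangle$ therefore maps to the sum of the units $\langle\sigma\rangle$ over all taut extensions $\sigma$ of $\pi$. For $q=[u,v]\in\G(n)$ we have $\langle q\rangle=\langle\ker u\rangle q$. So $\langle q\rangle$ maps to $\sum_a\langle[ua,va]\rangle$, summed over the taut extensions $\ker(ua)$ of $\ker u$.

This is the rule by which cylinders split. An element whose cylinder is empty becomes zero at a finite stage, by compactness. This identifies the limit. The statement about traces follows from Proposition \ref{Jones} and \cite[Theorem 1.3]{Ne13}.
\end{proof}

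\section{The hyperoctahedral group and the half-liberated quantum groups}\label{sechalf}

\subsection{The boundary for $\cH$ and $\cH^{(s)}$}

Let $\cC=\cH^{(s)}$ with $2\le s\le\infty$, and let $(\mu,\chi)$ be a trace. Then $\mu$ is invariant under finitary permutations of $\N$ that preserve parity. Consider the probability that $i$ and $j\neq i$ share a block of size at most $N$. For fixed $i$ it depends only on the parity of $j$, and its sum over $j$ is at most $N$. So it is zero:
\begin{equation}\label{dust}
\text{almost surely, every block is a singleton or infinite.}
\end{equation}

\begin{theorem}\label{Hs}
For $2\le s<\infty$, every trace on $A_{\cH^{(s)}}$ vanishes on the noninvertible diagrams. The boundary is homeomorphic to $T$ if $s=2$ and to $T\times T$ if $s\ge3$.
\end{theorem}

\begin{proof}
Suppose a letter $a$ occupies $s+1$ positions of the same parity in $u$. Let $b$ be the letter at some position of the other parity, where $b=a$ is allowed. Replace $s$ of these occurrences of $a$ by $b$. Then permute positions within each parity class so that the word ends in $bb$, and delete these two letters. All $d_c$ are unchanged modulo $s$, and both $a$ and $b$ still occur. So $u$ is not taut.

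Thus the blocks of every $x\in X$ have at most $2s$ points. By \eqref{dust}, $\mu$ is the point mass at the partition into singletons. The isotropy group there is $S_\infty$ for $s=2$. For $s\ge3$ it is the group $S_\infty\times S_\infty$ of parity-preserving permutations. It meets $B_p$ only if $p$ is a permutation. Now apply Theorem \ref{groupoid} and Thoma's theorem.
\end{proof}

The modules of $A(n)$ that factor through $\C[S_n]$ form the copy of the Young graph in the branching graph. So the case $s=2$ is Wahl's conjecture.

\subsection{The boundary for $\cH^*$}

The \emph{components} of a diagram are the blocks obtained after identifying each upper point $i$ with the lower point $i'$.

\begin{theorem}\label{Hstar}
The extremal traces on $A_{\cH^*}$ are parametrized homeomorphically by the pairs $(\omega_{\rm odd},\omega_{\rm even})\in\widehat T\times\widehat T$. The trace vanishes on $p$ unless every block of $p$ is a through block within one parity class. In that case
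\[\tau(p)=\prod_{C}\Bigl(\sum_i\kappa_i^{|C|}+\varepsilon_C\,s_{|C|}(\alpha;\beta)\Bigr).\]
The product runs over the components with $|C|\ge2$, and $(\alpha;\beta;\kappa)$ is the parameter for the parity of $C$. We put $\varepsilon_C=1$ if $p$ is a permutation on $C$, and $\varepsilon_C=0$ otherwise.
\end{theorem}

\begin{proof}
If a letter occurs at least three times and in both parities, we can delete an odd and an even occurrence and rearrange the rest. So such a word is not taut. By \eqref{dust}, every invariant measure is carried by the set $X'$ of partitions whose blocks are singletons or infinite sets of a single parity.

A prefix $u$ of such a partition has $|u|=\sum_a|d_a(u)|$. It is therefore taut, and the arrows from it are exactly its parity-preserving rearrangements. Thus $X'$ is invariant and $\G|_{X'}=\mathsf U\times\mathsf U$. Here $\mathsf U$ is the groupoid of finitary rearrangements of partitions of $\N$ into singletons and infinite blocks.

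The measure of an extremal trace on $\mathsf U$ is Kingman's measure for some $\kappa$. Put $t=1-\sum\kappa_i$. If $t=0$, there are no singletons and the isotropy is trivial. If $t>0$, there are infinitely many singletons, which we enumerate in increasing order. An arrow is then given by its source, its target and an arbitrary finitary permutation of the singletons. So $\mathsf U$ is there the product of its orbit relation and $S_\infty$. By Lemma \ref{product}, the remaining datum is a point $(\alpha';\beta')\in T$. Setting $(\alpha;\beta)=(t\alpha';t\beta')$ gives $\partial\mathsf U=\widehat T$. A second use of the lemma gives $\partial\G=\widehat T\times\widehat T$.

The set $B_p$ meets $\G_x$ exactly when each component of $p$ either lies in one infinite block of $x$, or is a cycle consisting of singletons of $x$. These events are independent for distinct components. For a component of size $m\ge2$ they contribute $\sum\kappa_i^m$ and $t^ms_m(\alpha';\beta')=s_m(\alpha;\beta)$. This proves the formula. Power sums of degree at least two are continuous on the compact space $\widehat T$, so the bijection is a homeomorphism.
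\end{proof}

\subsection{The boundary for $\cB^{\#*}$}

Let $R$ be the algebra of the infinite rook monoid, and $I\subset R$ the ideal spanned by the noninvertible partial permutations. Vershik and Nikitin \cite{VN11} classified the extremal traces of $R$. In our notation they are indexed by the cone $CT=\{(\alpha;\beta;\kappa)\in\widehat T:\kappa_2=0\}$ over $T$. A cycle on $m\ge2$ points contributes the factor $\kappa_1^m+s_m(\alpha;\beta)$, and each point lying on no cycle contributes $\kappa_1$. The trace vanishes on $I$ if and only if $\kappa_1=0$.

\begin{theorem}\label{Bstar}
We have $A_{\cB^{\#*}}/J\cong(R\otimes R)/(I\otimes I)$. The extremal traces on $A_{\cB^{\#*}}$ are the products of two extremal traces on $R$ of which at least one vanishes on $I$. Hence
\[\partial A_{\cB^{\#*}}\cong(CT\times T)\cup(T\times CT)\cong T*T.\]
\end{theorem}

\begin{proof}
Let $J'$ be spanned by the diagrams that have fewer than the maximal number of through strings in both parity classes. It is an ideal containing $e_1$, so $J\subset J'$.

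Conversely, let $p\in J'$ be a diagram. Suppose it has a pair within one row, say the upper one. An invertible diagram moves this pair to $\{1,2\}$, and then $p=e_1p$. Otherwise $p$ has upper singletons of both parities, which we move to $1$ and $2$. Then $p\doteq rp$ for $r=[ab,cd]$, and $r\doteq re_1r$. Thus $J=J'$.

The diagrams without pairs inside a row span a copy of $R\otimes R$, once each is divided by $\delta$ for every upper singleton. This subalgebra maps onto $A_{\cB^{\#*}}/J$ with kernel $I\otimes I$. The extremal traces of a tensor product are the products of extremal traces, so Proposition \ref{Jones} finishes the proof.
\end{proof}

Theorems \ref{Hs}, \ref{Hstar} and \ref{Bstar} prove Theorem \ref{B}.

\section{The categories $\langle\pi_l:l\le k\rangle$ and their boundaries}\label{sectrees}

\subsection{Walks on trees}

A \emph{walk} is a finite or infinite word whose letters are the edges of a rooted tree, traversed one after another starting at the root. The word determines the tree. Fix $1\le k\le\infty$ and call two vertices \emph{far} if their distance exceeds $k$.

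Let $\cT_k$ be the set of all $[u,v]$ for which $u$ followed by the reverse of $v$ is a closed walk that visits no two far vertices in the cyclic order $y,z,y,z$. The next lemma is a version of the description by depth and rooted trees in \cite{RW16}. We include a proof of the form we need.

\begin{lemma}
$\cT_k=\langle\pi_l:l\le k\rangle$.
\end{lemma}

\begin{proof}
The definition is invariant under rotation and reflection. To see that $\cT_k$ is a category, it suffices to check concatenation and capping of closed walks. Concatenation glues two trees at their roots and creates no new alternation. Capping two equal letters only deletes visits.

Capping two different letters folds two steps $y,c,y'$ by identifying $y$ with $y'$, and then deletes them. The result is again a tree, and distances do not increase. A far alternation not involving the merged vertex lifts to the old walk. Suppose the merged vertex alternates with a far vertex $z$. The two visits to $z$ cut the old walk into two arcs. One arc contains $y,c,y'$, and the other contains $y$ or $y'$. So $z$ alternated with $y$ or $y'$ before, which is excluded.

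Now $\cT_k$ contains $[aa,aa]$, but neither $[a,b]$ nor $[aab,baa]$. It contains $\pi_l$ exactly for $l\le k$. By Theorem \ref{list}, $\cT_k=\langle\pi_l:l\le k'\rangle\subset\cT_{k'}$ for some $k'$, and this forces $k'=k$.
\end{proof}

From now on $\cC=\cT_k$ with $k\ge2$. An \emph{excursion at} a vertex $c$ is the part of a walk between two consecutive visits to $c$. It runs from the $j$-th to the $(j+1)$-st crossing of some edge $a$. We label it $(a,j)$ and call $a$ its edge. Its \emph{height} $h(a,j)$ is the largest distance from $c$ that it reaches.

Two excursions at the same vertex \emph{clash} if their heights add up to more than $k$. Let $P_c$ be the set of excursions at $c$, with the partial order generated by $E<E'$ whenever $E$ precedes $E'$ and clashes with it.

\begin{lemma}\label{walks}
A word is taut if and only if it is a walk whose excursions have height at most $k$ and satisfy
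\begin{equation}\label{zigzag}
h(a,j)+h(a,j+1)\ge k+2
\end{equation}
whenever both excursions exist. If $u$ is taut of length $n$, the words $v$ with $[u,v]\in\G(n)$ are exactly those obtained by reordering the excursions at each vertex $c$ according to a linear extension of $P_c$. This preserves crossing numbers, heights and the posets $P_c$.
\end{lemma}

\begin{proof}
For a walk $u$, we have $[u,u]\in\cT_k$ if and only if $u$ never returns to a vertex after visiting a vertex far from it. This is the bound on heights. Assume it, and let $w$ be a walk with the same endpoints and $L(w)\supset L(u)$. If $[u,w]\in\cT_k$ and $u$ visits $y$ before a far vertex $z$, then all visits of $w$ to $y$ precede all its visits to $z$. If $L(w)=L(u)$, this condition is also sufficient for $[u,w]\in\cT_k$.

Suppose \eqref{zigzag} fails for the excursions $au_1a$ and $au_2a$ in $u=u_0au_1au_2au_3$. Then no vertex of $u_1$ is far from a vertex of $u_2$. So $w=u_0u_2au_1u_3$ satisfies $[u,w]\in\cT_k$, and $u$ is not taut.

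Suppose \eqref{zigzag} holds, and let $[u,w]\in\cT_k$ with $L(w)\supset L(u)$. Let $u$ cross $a$ exactly $m+1$ times, and let $z_j$ be a vertex where $(a,j)$ attains its height. Then $z_j$ and $z_{j+1}$ have distance $h(a,j)+h(a,j+1)-1>k$. So $w$ visits $z_1,\dots,z_m$ in this order, and therefore crosses $a$ at least $m+1$ times. Hence $u$ is taut.

If $|w|=|u|$, all crossing numbers agree, and $w$ visits $z_j$ during its own excursion $(a,j)$. So the heights in $w$ are at least those in $u$, and by symmetry they are equal. Two clashing excursions with different edges contain far vertices, so they occur in the same order in $w$. For equal edges the order is fixed by the labels. Thus $w$ induces a linear extension of each $P_c$, and these orders determine $w$.

Conversely, consider $(a,j)$ and $(a,j+2)$ at $c$. The number $h(a,j+1)-1$ is the largest height of an excursion at $c$ between them, or zero if there is none. So \eqref{zigzag} and the bound on heights show that
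\begin{equation}\label{between}
\text{some excursion at $c$ between $(a,j)$ and $(a,j+2)$ clashes with both.}
\end{equation}
Incomparable excursions therefore have different edges. Swapping two adjacent ones keeps the order of all far pairs and changes the order at no other vertex. Any two linear extensions are connected by such swaps.
\end{proof}

\subsection{Skeletons}

Regard $x\in X$ as an infinite walk. A vertex is \emph{recurrent} if it is visited infinitely often. An excursion at a recurrent vertex is \emph{mobile} if it clashes with no later one. It is \emph{loose} if in addition its edge is crossed only twice and its height is at most $k/2$. Arrows of $\G$ preserve these notions.

\begin{lemma}\label{loose}
Under any invariant probability measure, almost surely every mobile excursion is loose.
\end{lemma}

\begin{proof}
For $k=\infty$ this follows from \eqref{zigzag}. Let $k<\infty$, let $c$ be recurrent, and let $M$ be the limit superior of the heights at $c$. We first show that only finitely many mobile excursions at $c$ are not loose.

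At most one mobile excursion has height above $k/2$. By \eqref{between}, there is at most one for each edge. Let $E$ be mobile, with an edge $a$ that is crossed more than twice and does not lead towards the root. Then $a$ is the edge of an earlier excursion at $c$. By \eqref{between}, that excursion is followed by one of height greater than $k-h(E)\ge M$. Only finitely many excursions are that high, so only finitely many edges $a$ are possible.

Let $B$ be the set of $x$ in which a mobile, nonloose excursion starts at time $n$, at a vertex with at most $N$ such excursions. Moving it past the next $j$ excursions at its vertex defines a measure-preserving injection $\phi_j\colon B\to X$. Each point lies in at most $N$ of the sets $\phi_j(B)$. So $B$ is null, for all $n$ and $N$.
\end{proof}

\begin{lemma}\label{insert}
Let a taut walk be at $c$ at time $t$, where $c$ is recurrent or is the endpoint of the walk. Suppose no excursion at $c$ after time $t$ has height greater than $k-h_0$. Then every excursion $F$ at a vertex $c'\ne c$ that is in progress at time $t$ satisfies $h(F)>d(c,c')+h_0$.
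\end{lemma}

\begin{proof}
Let $F=(a,j)$. The walk returns to $c$ afterwards, so $(a,j+1)$ exists. In particular $k<\infty$. This excursion lies within an excursion at $c$ after time $t$, so $d(c,c')-1+h(a,j+1)\le k-h_0$. Now use \eqref{zigzag}.
\end{proof}

Consequently, deleting the loose excursions changes none of the remaining heights. Neither does inserting, at such a time $t$, a taut excursion of height $h_0$ on new letters. By Lemma \ref{walks}, both operations preserve tautness.

\begin{definition}
A \emph{skeleton} is a finite taut walk, or an infinite taut walk without mobile excursions. Its \emph{shape} $\Sigma$ is its rooted tree together with the crossing numbers, the heights and the posets $P_c$. A finite skeleton has one \emph{site}, its endpoint $c$, and we put $m_c=k/2$. The sites of an infinite skeleton are its recurrent vertices $c$. For these we put $m_c=k-M_c$, where $M_c$ is the limit superior of the heights at $c$.
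\end{definition}

Let $W=\operatorname{Aut}\Sigma$. Let $W_0$ be the normal subgroup of automorphisms that move only finitely many edges, each of which is crossed finitely often.

\begin{lemma}\label{skeleton}
\begin{enumerate}
\item[(1)] At a site of an infinite skeleton, $M_c>k/2$ and $P_c$ is the ordinal sum of a sequence of finite posets.
\item[(2)] If every mobile excursion of $x\in X$ is loose, deleting the loose ones leaves a skeleton. They were attached at sites $c$ and had height at most $m_c$.
\item[(3)] Every choice of linear extensions of the posets of a shape defines a skeleton of that shape.
\item[(4)] The group $W$ is compact. The group $W_0$ fixes all sites and is a direct sum of finite groups $W_O$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every excursion at $c$ clashes with a later one, so $k<\infty$. Call an excursion late if no height after it exceeds $M_c$. Every late excursion has height greater than $k-M_c$, and in particular $2M_c>k$. Each of the finitely many other excursions lies below a late one in $P_c$. So all but finitely many excursions of height $M_c$ are comparable with every element of $P_c$.

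(2) Suppose a recurrent vertex has only finitely many nonloose excursions. Then the remaining walk is finite and ends there, and we are done. Otherwise every recurrent vertex $c$ has infinitely many nonloose excursions, and each clashes with a later excursion. So infinitely many excursions at $c$ have height above $k/2$, and these are not loose. An excursion that clashes with a loose one has height above $k/2$, so it also clashes with all of those. Hence no remaining excursion is mobile. The bound on the loose heights follows from mobility.

(3) For a finite skeleton this is Lemma \ref{walks}. For an infinite one, run the walk prescribed by the chosen orders. Each of its prefixes is also obtained by reordering finitely many of the finite summands of the posets, so it is taut. An excursion, once started, consists of its two crossings and finitely many excursions of smaller height. By induction on height it is completed. By induction on the distance from the root, the walk then runs through all excursions of $\Sigma$. So it has shape $\Sigma$.

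(4) By (1), the automorphism group of each $P_c$ has finite orbits. Hence $W$ has finite orbits on the tree, and it is compact. If $\Sigma$ is finite, $W_0=W$ is a single finite group, and it fixes the endpoint.

Let $\Sigma$ be infinite. An element of $W_0$ that moves an edge moves the whole branch beyond it, so the walk spends finite time in that branch. Thus $W_0$ permutes the maximal branches of this kind and fixes everything else, including the sites. Let $W_O$ be the finite group that it induces on an orbit $O$ of such branches.

For an excursion $E$ at a vertex fixed by $W_0$, the elements of $W_0E$ have equal heights and are pairwise incomparable. If $E<E'$ clash, it follows that $gE<g'E'$ for all $g,g'\in W_0$. So an element of $W_O$, extended by the identity, preserves the posets. Therefore $W_0=\bigoplus_OW_O$.
\end{proof}

\subsection{The boundary}

A \emph{type} $\theta$ is a connected component of some $\G(n)$ whose objects consist of a single excursion at the root. It has a height and a finite isotropy group $\Gamma_\theta$. A \emph{decoration} of a shape $\Sigma$ consists of
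\begin{itemize}
\item an irreducible character of each group $W_O$;
\item a weight $t_{c,\theta,\rho}\ge0$ for each site $c$, each type $\theta$ of height at most $m_c$ and each $\rho\in\operatorname{Irr}\Gamma_\theta$;
\item a point of $T$ for each positive weight.
\end{itemize}
If $\Sigma$ is infinite, we require the weights at each site to have sum less than $1$. If $\Sigma$ is finite with endpoint $c$, we require the sum to be $1$, and every maximal element of $P_c$ must clash with a type of positive weight.

\begin{theorem}\label{trees}
For $2\le k\le\infty$, the extremal traces on $A_{\langle\pi_l:\,l\le k\rangle}$ are in bijection with the isomorphism classes of decorated shapes.
\end{theorem}

\begin{proof}
\emph{Step 1: the shape is constant.} Let $(\mu,\chi)$ be an extremal trace on $\G$. By Lemmas \ref{loose} and \ref{skeleton}(2), almost every $x$ has a skeleton, and arrows preserve its shape. There are countably many finite shapes. By Lemma \ref{skeleton}(1) and (3), the skeletons of a given infinite shape form a compact subset of $X$ in which every orbit is dense. So the shape is determined by which cylinders the orbit of the skeleton meets. These are countably many invariant events. By ergodicity, $\mu$ is carried by the set $X_\Sigma$ of walks whose skeleton has one given shape $\Sigma$.

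\emph{Step 2: marking the skeleton.} Let $\widetilde X$ consist of the points of $X_\Sigma$ together with an identification of their shape with $\Sigma$. The compact group $W$ acts freely on $\widetilde X$ with quotient $X_\Sigma$. Arrows transport identifications $W$-equivariantly, and so define a groupoid $\widetilde\G$ over $\widetilde X$. Invariant measures on $X_\Sigma$ correspond, by means of Haar measure, to measures on $\widetilde X$ that are invariant under $\widetilde\G$ and $W$.

An element of $\G_x$ permutes the skeleton letters by an element of $W_0$. Conversely, every element of $W_0$, extended by the identity on the loose excursions, belongs to $\G_x$ by Lemma \ref{walks}. Hence $\G_x=\widetilde\G_{\tilde x}\times W_0$, compatibly with arrows and with $W$. So the traces on $\G|_{X_\Sigma}$ are the $W$-invariant traces on $\widetilde\G\times W_0$. By Lemma \ref{product}, the extremal ones are indexed by
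\[\Bigl(\partial\widetilde\G\times\prod_O\operatorname{Irr}W_O\Bigr)\Big/W.\]

\emph{Step 3: separating the vertices.} By Lemmas \ref{walks}, \ref{insert} and \ref{skeleton}, $\widetilde\G$ is a restricted product of groupoids $\mathsf L_c$ over the vertices of $\Sigma$. If $c$ is not a site, $\mathsf L_c$ is the full relation on the finite set of linear extensions of $P_c$, and it has one trace.

If $c$ is a site, an object of $\mathsf L_c$ is an infinite sequence formed by a linear extension of $P_c$ and inserted taut excursions of height at most $m_c$. Each inserted excursion comes after all elements of $P_c$ that clash with it. If $\Sigma$ is finite, every maximal element of $P_c$ must clash with an inserted excursion, since it would otherwise be mobile. The arrows are finitary rearrangements, combined with arrows between the inserted excursions.

\emph{Step 4: the traces at a site.} The \emph{pattern} of an object is obtained by remembering only the types of the inserted excursions. Let $\mathsf R$ be the relation of finitary rearrangement on patterns. If $\Sigma$ is finite, put $P^0=P_c$. Otherwise let $P^0$ be a finite initial summand of $P_c$ containing all elements of height above $M_c$. Inserted excursions clash only with elements of $P^0$. So the set $Z$ of patterns that begin with $P^0$, in a fixed admissible order, meets every class of $\mathsf R$.

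A pattern in $Z$ amounts to linear extensions of the remaining finite summands, and a sequence of types and of symbols $*$ marking the remaining elements of $P_c$. By de Finetti's theorem and Lemma \ref{product}, an ergodic invariant probability measure on $Z$ makes the linear extensions independent and uniform. Independently of them, it makes the sequence i.i.d., say with probabilities $t_\theta$ and $t_*$. Here $t_*>0$ if $\Sigma$ is infinite. If $\Sigma$ is finite, then $t_*=0$ and the clash condition holds for the types with $t_\theta>0$. All such probabilities occur.

This measure on $Z$ has a unique invariant extension to all patterns. Its total mass is
\[\sum_{\ell}\ \prod_{\gamma}\Bigl(1-\sum_{\theta\text{ allowed in }\gamma}t_\theta\Bigr)^{-1},\]
where $\ell$ runs over the linear extensions of $P^0$ and $\gamma$ over the gaps before the last element of $\ell$. The mass is finite if $t_*>0$. It is also finite if $\Sigma$ is finite, because the last element of $\ell$ is maximal, so some type of positive weight is forbidden in every such gap. After normalization, we have found all ergodic invariant probability measures of $\mathsf R$.

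Almost surely, the types with $t_\theta>0$ occur infinitely often and the others never. Enumerate the inserted excursions of each type in their order of appearance. Each type is the product of $\Gamma_\theta$ and a full relation on a finite set. So on this invariant set, $\mathsf L_c$ is the restricted product of $\mathsf R$, of full relations on finite sets, and of the groups $\Gamma_\theta\wr S_\infty$ with $t_\theta>0$. Lemma \ref{product} and the classification for wreath products now split each $t_\theta$ into weights $t_{c,\theta,\rho}$ and attach a point of $T$ to each positive one. With Step 2, this proves the theorem.
\end{proof}

For $k=\infty$ nothing clashes and no edge is crossed three times. A shape is then a finite or infinite ray with finite rooted trees attached along it. An infinite ray has no sites. On a finite ray that admits a decoration, nothing is attached at the endpoint, and the types there correspond to all finite rooted trees.

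\section{The group-theoretical categories and their boundaries}\label{secgroup}

\subsection{The boundary for $\cH^{[\infty]}$}

\begin{theorem}\label{free}
The extremal traces on $A_{\cH^{[\infty]}}$ are in bijection with the following data: a partition $\bar x$ of $\N$ in which no block contains two consecutive integers, a number $\lambda\in[1/2,1]$, and, if $\lambda<1$, a point of $T$.
\end{theorem}

\begin{proof}
Let $\bar u$ be the word obtained from $u$ by repeatedly cancelling equal neighbours. The shortest word with reduction $\bar u$ that uses all letters of $u$ has length $|\bar u|+2|L(u)\setminus L(\bar u)|$. So $u$ is taut if and only if each cancelled pair uses a letter that occurs nowhere else.

A taut partition of $n$ points is thus given by two data. One is the ballot path $\eta(i)=|\overline{u_1\cdots u_i}|$. The other is the partition $\ker\bar u$ of $\eta(n)$ points, in which no two neighbours share a block. Both are otherwise arbitrary. An arrow keeps $\ker\bar u$, replaces $\eta$ by any path with the same endpoint, and matches the cancelled pairs arbitrarily.

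For an extremal trace, the law of $\eta$ is therefore central and ergodic, so it is some $\nu_\lambda$. Since $\eta\to\infty$, the reductions of the prefixes converge to an infinite word. Its kernel $\bar x$ is invariant and hence almost surely constant. If $\lambda=1$, the measure is the point mass at $\bar x$, which has trivial isotropy. If $\lambda<1$, enumerate the cancelled pairs by their second positions. For fixed $\bar x$, this identifies the groupoid with the product of $S_\infty$ and the tail relation on the ballot paths that tend to infinity with infinitely many down-steps. Apply Lemma \ref{product}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The vanishing is proved in \cite{VN06,Wa22} for $\cS,\cS',\cO,\cB,\cB'$ and $\cO^*$, and in Theorem \ref{Hs} for $\cH$ and $\cH^{(s)}$. We show that it fails for every other category.

In a noncrossing category only the identity is invertible, whereas $A_\cC$ has more than one trace \cite{Wa20}. For $\cH^*$ and $\cB^{\#*}$, take $\kappa_1>0$ in Theorems \ref{Hstar} and \ref{Bstar}. In case (iv) of Theorem \ref{list}, the partition $\{1,2\},\{3,4\},\dots$ is a fixed point of $\G$ by Lemma \ref{walks}. It carries a trace with $\tau([aa,aa])=1$.

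Let $\cC$ be as in case (iii). Its pair partitions form a category without $[abc,cba]$, so they are noncrossing by Theorem \ref{list}. Let $u$ be taut for $\cH^{[\infty]}$, and suppose $\bar u$ has no repeated letter. Let $[u,w]\in\cC$ with $L(w)\supset L(u)$ and $|w|\le|u|$. Then $[\bar u,w]\in\cC$ has at least $|L(u)|$ blocks, at most $|\bar u|+|u|=2|L(u)|$ points, and no singletons. So $|w|=|u|$ and $[\bar u,w]$ is a noncrossing pair partition. Hence $u$ is taut for $\cC$, with the same arrows as for $\cH^{[\infty]}$.

The traces of Theorem \ref{free} for which $\bar x$ consists of singletons therefore define traces on $A_\cC$. For $\lambda<1$, two consecutive integers share a block with positive probability. So the trace is nonzero on a noninvertible diagram.
\end{proof}

\subsection{Universality}

We use Gromov's graphical small cancellation theory in the following form. Let $Y'$ be a graph with oriented edges labelled by generators, such that paths without backtracking have freely reduced labels. A \emph{piece} is a path whose label can also be read along a second path, not related to the first by a label-preserving automorphism. Let $\Lambda_0$ be the group whose relators are the labels of closed paths.

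\begin{theorem}[{\cite[Section 2]{GS18}}]\label{convex}
Suppose $|p|<|\gamma|/6$ for every piece $p$ contained in a simple closed path $\gamma$. Then every label-preserving map from a component of $Y'$ to the Cayley graph of $\Lambda_0$ is an isometric embedding with convex image.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{D}]
Let $D$ be a Bratteli diagram of the given algebra, with one root and finite levels. We realize its paths as geodesics in a group generated by three involutions.

\emph{Step 1: a labelled graph.} Put $\beta_r=((ab)^rc)^2$. This word has even length and $d_a=d_b=d_c=0$. Choose large even numbers $R_n$ with $R_{n+1}>2R_n$. To each edge $e$ at level $n$, assign $50$ odd numbers $r_1,\dots,r_{50}\in[R_n,2R_n]$ that form $25$ pairs of sum $3R_n$. No number is used twice in the whole diagram. Replace $e$ by a path labelled $\beta_{r_1}\cdots\beta_{r_{50}}$. Paths at the same level have equal length.

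At each vertex of $D$, identify the common initial segments of the outgoing paths and the common final segments of the incoming paths. These segments lie within the first and last words $\beta_r$. We obtain a graded graph $Y$ that telescopes to $D$. The edges at each vertex of $Y$ carry distinct letters.

Let $Y'$ consist of $12$ copies of $Y$. We label them by generators $y_a,y_b,y_c$ according to each of the six permutations of the letters. For each permutation, we orient all edges from even to odd levels in one copy, and from odd to even levels in the other.

\emph{Step 2: small cancellation.} A \emph{run} is a path in $Y$ without backtracking, labelled $czc$ with $z$ a word in $a,b$. The number $|z|/2$ is either an assigned number $r$ or a nonzero difference of two assigned numbers. These cases are distinguished by parity. In the first case the run is one of the two belonging to $\beta_r$.

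A \emph{junction} is the path $c(ab)^{r_i}c(ab)^{r_{i+1}}c$ inside an edge of $D$, or its reverse. Suppose its label can be read in $Y$ after permuting the letters. The permutation fixes $c$, because $c$ never repeats at distance two. The two run lengths then determine the location and direction of the path, and so the permutation is trivial. The orientations finally determine the copy in $Y'$. Hence no piece contains a junction.

Any five consecutive runs contain a junction. Let $\gamma$ be a simple closed path, and let $n$ be the highest level of an edge of $D$ that it follows. A piece in $\gamma$ contains at most five letters $c$, so its length is at most $24R_n+5$. On the other hand $|\gamma|\ge48\cdot4R_n>6(24R_n+5)$. So Theorem \ref{convex} applies.

\emph{Step 3: the category.} Inverting the three generators is an automorphism $\vartheta$ of $\Lambda_0$. In $\Lambda=\Lambda_0\rtimes_\vartheta\Z_2$ the elements $\hat l=y_l\vartheta$ are involutions, and
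\[\hat l_1\hat l_2\cdots\hat l_n=y_{l_1}y_{l_2}^{-1}y_{l_3}\cdots y_{l_n}^{\pm1}\,\vartheta^n.\]
Let $\cC$ consist of all $[u,v]$ such that $u=v$ in $\Lambda$ under every substitution of $\hat a,\hat b,\hat c$ for the letters. This is a category of partitions containing $[aa,aa]$ and $[aab,baa]$. It is hyperoctahedral because $\hat a\neq\hat b$.

Let $u$ label an ascending path from the root of $Y$, and let $[u,w]\in\cC$. Substitute $\hat a$ for any letters of $w$ other than $a,b,c$. Since $Y$ embeds isometrically, $|w|\ge|u|$. So $u$ is taut. If $|w|=|u|$ and $L(w)=L(u)$, convexity shows that $w$ labels an ascending path with the same endpoints.

Conversely, let $v\ne u$ label such a path. Both words use all three letters. They are equal under bijective substitutions by the relations of $\Lambda_0$. Extending both by the same path to a vertex of $D$ shows $d_l(u)=d_l(v)$ for each letter $l$. Any other substitution uses at most two involutions. A word in two involutions is determined as a group element by its numbers $d_l$, so $u$ and $v$ are equal there too. Thus $[u,v]\in\cC$.

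All these labels begin with $ab$, so different paths have different kernels. The infinite ascending paths therefore form a closed invariant subset of $X$, on which $\G$ is the tail equivalence relation of $Y$. By Theorem \ref{groupoid}, restricting functions to this subset maps $A_\cC$ onto the path algebra of $Y$. This is the path algebra of $D$, which proves the first claim.

Every metrizable Choquet simplex is a closed face of the Poulsen simplex \cite{LOS78}, and the Poulsen simplex is the trace simplex of a unital AF algebra \cite{Bl80}. This gives the second claim.
\end{proof}

\appendix

\section{Wahl's inequalities}\label{app}

In \cite[Section 5.2]{Wa22}, the dimensions on the branching graph of $A_\cH$ are expressed through numbers $K(n,k,l)$, where $2k+l\le n$ and $l\equiv n\bmod2$. They are determined by $K(2k+l,k,l)=(2k+l)!/(2^kk!\,l!)$ and
\begin{align*}
K(n,k,l)={}&K(n-1,k,l-1)+(k+1)K(n-1,k+1,l-1)\\
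&+(l+1)\bigl(K(n-1,k,l+1)+K(n-1,k-1,l+1)\bigr).
\end{align*}
Wahl conjectured the following inequalities, checked them for $n\le20$, and showed that they imply the case $s=2$ of Theorem \ref{Hs}. We thus obtain a second proof of that case.

\begin{proposition}
If $2k+l<n-2$ and $l\equiv n\bmod 2$, then
\[\frac{K(n-2,k,l)}{K(n,k,l)}\ge\max\left(\frac{K(n-2,k+1,l)}{K(n,k+1,l)},\ \frac{K(n-2,k,l+2)}{K(n,k,l+2)}\right).\]
\end{proposition}

\begin{proof}
The functions
\[F_{k,l}(x)=e^{\cosh x-1}\,\frac{(\cosh x-1)^k}{k!}\,\frac{(\sinh x)^l}{l!}\]
have leading term $x^{2k+l}/(2^kk!\,l!)$ and satisfy
\[F_{k,l}'=F_{k,l-1}+(k+1)F_{k+1,l-1}+(l+1)(F_{k,l+1}+F_{k-1,l+1}),\]
where terms with a negative index are zero. Hence $\phi_n=K(n,k,l)/n!$ is the coefficient of $x^n$ in $F_{k,l}$.

Bender and Canfield \cite{BC96} proved that if $1,X_1,X_2,\dots$ is positive and log-concave, then $\exp(\sum_{j\ge1}X_jy^j/j)$ has log-concave coefficients. The numbers $X_j=1/(2\,(2j-1)!)$ satisfy this hypothesis. So $e^{\cosh x-1}$ has log-concave coefficients as a series in $y=x^2$. The same holds for $(\cosh x-1)/x^2$ and $\sinh x/x$. Convolution preserves log-concavity of positive sequences, so $\phi_{2k+l},\phi_{2k+l+2},\dots$ is log-concave. Therefore $\phi_{n-2j}/\phi_n$ is nondecreasing in $n$ for each $j\geq 1$.

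Each of $F_{k+1,l}$ and $F_{k,l+2}$ is the product of $F_{k,l}$ and an even series $\sum_{j\ge1}g_jx^{2j}$ with $g_j\ge0$. Let $\psi_n$ be its coefficients. Then $\psi_n/\phi_n=\sum_jg_j\phi_{n-2j}/\phi_n$ is nondecreasing in $n$. This gives $\phi_{n-2}/\phi_n\ge\psi_{n-2}/\psi_n$, which is the claim.
\end{proof}

\end{document}
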